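\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\loopt}{{\scriptstyle\mathrm{LOOP}}}

\begin{document}

\title{Ranking Templates without Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear loop program, termination, linear ranking template,
composed template, well-founded relation}

\begin{abstract}
We give a short proof of Leike and Heizmann's theorem that multiphase,
lexicographic, and parallel composition of affine-linear and piecewise
templates, nested to any depth, always yields a linear ranking template.
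The proof fixes one infinite sequence of states and observes that a
counterexample for a composition is a counterexample for one of its
components. It uses the pigeonhole principle in place of ordinal arithmetic
and ranking functions. It also closes a gap: the statement on which the
original induction rests is false. For a self-contained account, we derive
soundness and completeness of template-based synthesis and show how to
extract explicit ranking functions.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:introduction}

This article concerns the correctness of template-based termination analysis.
A \emph{linear ranking template}, as introduced by Leike and
Heizmann~\cite{LH14,LH15}, is a formula with parameters that defines a
well-founded relation however the parameters are chosen. To prove that a loop
terminates, a solver looks for parameters that make this relation contain all
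transitions of the loop.

\begin{figure}[ht]
\begin{align*}
&(a > 0 \;\land\; b > 0 \;\land\; a' = a \;\land\; c' = c
  \;\land\; b' = b - 1) \\
\lor\; &(a > 0 \;\land\; b > 0 \;\land\; a' = a - c \;\land\; c' = c + 1)
\end{align*}
\caption{A linear loop program. The second disjunct resets $b$ arbitrarily.}
\label{fig:loop}
\end{figure}

Templates can be assembled from smaller ones by three composition rules. For
instance, the loop in Figure~\ref{fig:loop} fits a lexicographic template
whose first component has two phases. The main theorem about templates
in~\cite{LH15} is the \emph{composition theorem}
(Theorem~\ref{thm:composition} below), which says that every formula assembled
in this way is a linear ranking template. The argument given there builds an
ordinal-valued function for each rule and tracks three properties of this
function through an induction.

Our proof follows the way one would argue about Figure~\ref{fig:loop} by hand.
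Suppose the loop runs forever. If the second disjunct is taken infinitely
often, then $c \to \infty$ and hence $a \to -\infty$. Otherwise
$b \to -\infty$. Either way, a single variable refutes the run, and we never
have to merge the variables into one measure of progress.

To turn this into an induction, we show that no infinite sequence of states
satisfies the following three conditions together
(Section~\ref{sec:composition}).
\begin{itemize}
\item The template's formula for \emph{non-increase} holds at almost all steps.
\item Its formula for \emph{decrease} holds at infinitely many steps.
\item Its formula for \emph{positivity} holds at infinitely many steps.
\end{itemize}
The point is that decrease and positivity may occur at different steps. With
this relaxation, each composition rule passes all three conditions on to one
of its components.

Section~\ref{sec:composition} contains the whole proof and relies on no
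earlier result. The later sections recover what the method of~\cite{LH15}
needs besides: well-foundedness of its six basic templates
(Section~\ref{sec:examples}), and soundness and completeness of the synthesis,
together with explicit ranking functions (Section~\ref{sec:synthesis}).


\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $\K$ is $\mathbb{Q}$ or $\mathbb{R}$, and a \emph{state} is a
vector in $\K^n$.

\subsection{Infinite Sequences}

Let $x_0, x_1, \ldots$ be an infinite sequence of states. A formula
$\varphi(x, x')$ \emph{holds at step $t$} iff $\varphi(x_t, x_{t+1})$ is true.
It holds \emph{infinitely often} iff it holds at infinitely many steps, and
\emph{almost always} iff it fails at only finitely many. By the pigeonhole
principle, if a finite disjunction holds infinitely often, then so does one of
its disjuncts.

A relation is \emph{well-founded} iff there is no infinite sequence along
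which it holds at every step. As usual, this is equivalent to the definition
by minimal elements.

\subsection{Loops and Templates}

The following notions are from~\cite{LH15}. A \emph{linear loop program}
$\loopt(x, x')$ is a finite disjunction of finite systems of strict and
non-strict affine-linear inequalities in $x$ and $x'$. It \emph{terminates}
iff it is well-founded. An \emph{affine-linear function symbol} $f$
abbreviates the term $f(x) = s_f^T x + t_f$, whose coefficients $s_f$ and
$t_f$ are parameters. An \emph{assignment} gives every parameter a value
in~$\K$.

\begin{definition}[Linear Ranking Template~\cite{LH15}]
\label{def:template}
Let $D$ be a finite set of parameters and $F$ a finite set of affine-linear
function symbols. Consider a boolean combination $\T(x, x')$ of atoms
\[
\sum_{f \in F} \big( \alpha_f f(x) + \beta_f f(x') \big)
+ \sum_{\delta \in D} \gamma_\delta \, \delta \;\rhd\; 0
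\]
with constants $\alpha_f, \beta_f, \gamma_\delta \in \K$ and
$\rhd \in \{\geq, >\}$. It is a \emph{linear ranking template} iff, for every
assignment $\nu$, the resulting relation $\nu(\T)$ is well-founded.
\end{definition}


\section{Composition of Templates}
\label{sec:composition}

Composition operates on triples of formulas $(\T^\leq, \T^<, \T^{>0})$, which
stand for non-increase, decrease, and positivity.

\begin{definition}[{Composed Template Recipe~\cite[Sec.~5]{LH15}}]
\label{def:recipe}
The \emph{composed template recipes}, or \emph{recipes} for short, are the
triples generated as follows.
\begin{itemize}
\item[(C1)] The \emph{PR recipe} consists of
\begin{align*}
\T^\leq &\equiv f(x') \leq f(x), \\
\T^<    &\equiv \delta > 0 \land f(x') < f(x) - \delta, \\
\T^{>0} &\equiv f(x) > 0.
\end{align*}
\item[(C2)] The \emph{$k$-piece recipe} consists of
\begin{align*}
\T^\leq &\equiv \bigvee_i g_i(x) \geq 0 \;\land\; \bigwedge_{i,j}
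  \big( g_i(x) < 0 \lor g_j(x') < 0 \lor f_j(x') \leq f_i(x) \big), \\
\T^< &\equiv \delta > 0 \;\land\; \bigvee_i g_i(x) \geq 0 \\
  &\qquad \land\; \bigwedge_{i,j}
  \big( g_i(x) < 0 \lor g_j(x') < 0 \lor f_j(x') < f_i(x) - \delta \big), \\
\T^{>0} &\equiv \bigwedge_i f_i(x) > 0.
\end{align*}
\item[(C3)] Take $k$ recipes $(\T_i^\leq, \T_i^<, \T_i^{>0})$ with pairwise
disjoint parameters and function symbols, called the \emph{components}. Each
row of the following table defines a recipe.
\end{itemize}
\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccc}
Rule & $\T^\leq$ & $\T^<$ & $\T^{>0}$ \\
\hline
$k$-phase
& $\T_1^\leq \land \bigwedge_{i>1} (\T_i^\leq \lor \T_{i-1}^{>0})$
& $\T_1^< \land \bigwedge_{i>1} (\T_i^< \lor \T_{i-1}^{>0})$
& $\bigvee_i \T_i^{>0}$ \\
$k$-lexicographic
& $\bigwedge_i (\T_i^\leq \lor \bigvee_{j<i} \T_j^<)$
& $(\bigvee_i \T_i^<) \land
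   \bigwedge_{i<k} (\T_i^\leq \lor \bigvee_{j<i} \T_j^<)$
& $\bigwedge_i \T_i^{>0}$ \\
$k$-parallel
& $\bigwedge_i \T_i^\leq$
& $(\bigwedge_i \T_i^\leq) \land \bigvee_i (\T_i^< \land \T_i^{>0})$
& $\bigvee_i \T_i^{>0}$
\end{tabular}
\end{center}
All indices range over $1, \ldots, k$. The \emph{composed template} of a
recipe is $\T^< \land \T^{>0}$.
\end{definition}

Setting $k = 1$ and $g_1 = 0$ in (C2) gives (C1), so (C2) is the only base
case we have to consider.

\begin{theorem}[{Composition Theorem~\cite[Thm.~5.3]{LH15}}]
\label{thm:composition}
The composed template of every recipe is a linear ranking template.
\end{theorem}

Two examples precede the proof. The first uses the theorem, and the second
explains why we need a different induction hypothesis from that
of~\cite{LH15}.

\begin{example}
\label{ex:running}
Apply the $2$-phase rule to PR recipes for $1 - c$ and $a$. Then apply the
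$2$-lexicographic rule to the result and a PR recipe for $b$. Set every
$\delta$ to $1/2$. In Figure~\ref{fig:loop}, the first disjunct implies
$\T_1^\leq \land \T_2^<$, the second implies $\T_1^\leq \land \T_1^<$, and
both imply $\T^{>0}$. The loop is thus contained in an instance of the
composed template, so it terminates.
\hfill$\Diamond$
\end{example}

\begin{example}[The Original Induction Hypothesis]
\label{ex:gap}
The proof in~\cite{LH15} claims that every recipe, under every assignment,
admits an ordinal-valued function $\rho$ such that
\begin{itemize}
\item[(i)] $\T^\leq$ implies $\rho(x') \leq \rho(x)$,
\item[(ii)] $\T^<$ and $\rho(x) > 0$ imply $\rho(x') < \rho(x)$, and
\item[(iii)] $\T^{>0}$ implies $\rho(x) > 0$.
\end{itemize}
Apply the $2$-lexicographic rule to PR recipes for $a$ and $b$, with
$\delta_1 = \delta_2 = 1/2$:
\begin{align*}
\T^\leq &\equiv a' \leq a \land (b' \leq b \lor a' < a - \tfrac12), \\
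\T^<    &\equiv a' \leq a \land (a' < a - \tfrac12 \lor b' < b - \tfrac12), \\
\T^{>0} &\equiv a > 0 \land b > 0.
\end{align*}
For every $t \in \N$, the step from $(2, -t)$ to $(1, 1)$ satisfies $\T^\leq$,
so (i) and (iii) give $\rho(2, -t) \geq \rho(1, 1) > 0$. The step from
$(2, -t)$ to $(2, -t-1)$ satisfies $\T^<$, so (ii) gives an infinite descending
sequence of ordinals. Hence no such $\rho$ exists. The error is in the
lexicographic case of the original proof, which applies (ii) to a component
whose rank may be zero.
\hfill$\Diamond$
\end{example}

Along the sequence $(2, -t)$, positivity is always within reach but never
occurs. We therefore consider only what happens on one given sequence.

\begin{definition}[Bad Recipe]
\label{def:bad}
Fix an assignment and an infinite sequence of states $x_0, x_1, \ldots$. A
recipe is \emph{bad} iff $\T^\leq$ holds almost always, $\T^<$ holds
infinitely often, and $\T^{>0}$ holds infinitely often.
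\end{definition}

\begin{lemma}[No Bad Recipes]
\label{lem:bad}
Whatever the assignment and the sequence, no recipe is bad.
\end{lemma}
\begin{proof}
We first show that a bad recipe built by (C3) has a bad component $i$.
\begin{itemize}
\item \emph{$k$-phase:} Take the least $i$ such that $\T_i^{>0}$ holds
infinitely often. Either $i = 1$, or $\T_{i-1}^{>0}$ is almost always false.
So at almost all steps, $\T^\leq$ implies $\T_i^\leq$ and $\T^<$ implies
$\T_i^<$.
\item \emph{$k$-lexicographic:} Take the least $i$ such that $\T_i^<$ holds
infinitely often. Then $\bigvee_{j<i} \T_j^<$ is almost always false, so
$\T_i^\leq$ holds almost always. Moreover, $\T^{>0}$ implies $\T_i^{>0}$.
\item \emph{$k$-parallel:} Take any $i$ such that $\T_i^< \land \T_i^{>0}$
holds infinitely often, and note that $\T^\leq$ implies $\T_i^\leq$.
\end{itemize}
Hence, if any recipe is bad, then some $k$-piece recipe is bad. For all large
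$t$, its formula $\T^\leq$ provides an index $i(t)$ with
$g_{i(t)}(x_t) \geq 0$. Put $v_t := f_{i(t)}(x_t)$. The conjuncts for the pair
$(i(t), i(t+1))$ give $v_{t+1} \leq v_t$ for all large $t$, and
$v_{t+1} < v_t - \delta$ with $\delta > 0$ for infinitely many $t$. Thus
$v_t \to -\infty$. But $\T^{>0}$ gives $v_t > 0$ for infinitely many $t$, a
contradiction.
\end{proof}

\begin{lemma}[Decrease Implies Non-Increase]
\label{lem:weak}
In every recipe, $\T^<$ implies $\T^\leq$.
\end{lemma}
\begin{proof}
We use induction on the recipe. In (C2) the claim follows from $\delta > 0$.
For the $k$-phase rule it follows conjunct by conjunct, and for the
$k$-parallel rule $\T^\leq$ is a conjunct of $\T^<$. For the $k$-lexicographic
rule, only the $k$-th conjunct of $\T^\leq$ is missing from $\T^<$. It follows
from $\bigvee_i \T_i^<$, because $\T_k^<$ implies $\T_k^\leq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
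The atoms in (C1) and (C2) can be written as in Definition~\ref{def:template},
and (C3) adds no atoms. Suppose that under some assignment,
$\T^< \land \T^{>0}$ holds at every step of an infinite sequence. By
Lemma~\ref{lem:weak}, so does $\T^\leq$. Then the recipe is bad, contradicting
Lemma~\ref{lem:bad}.
\end{proof}


\section{Examples of Ranking Templates}
\label{sec:examples}

Six basic templates are treated individually in~\cite[Sec.~3 and~4]{LH15}. The
\emph{PR template}, named after Podelski and Rybalchenko~\cite{PR04}, and the
\emph{$k$-piece template} are the composed templates of (C1) and (C2). Up to
logical equivalence, the \emph{$k$-phase}, \emph{$k$-lexicographic}, and
\emph{$k$-parallel templates} are
$\T^< \land \T^{>0} \land \bigwedge_i \delta_i > 0$, where the corresponding
rule is applied to $k$ PR recipes. The \emph{$k$-nested template} is
\[
\delta > 0 \;\land\; f_k(x) > 0 \;\land\; f_1(x') < f_1(x) - \delta
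\;\land\; \bigwedge_{i>1} f_i(x') < f_i(x) + f_{i-1}(x).
\]

\begin{corollary}
\label{cor:basic}
All six are linear ranking templates.
\end{corollary}
\begin{proof}
All atoms have the required form. Each of the first five templates implies a
composed template, so Theorem~\ref{thm:composition} applies. If the nested
template holds at every step of an infinite sequence, then
$f_1(x_t) \to -\infty$. If $f_{i-1}(x_t) \to -\infty$, then $f_i$ almost
always drops by more than $1$, so $f_i(x_t) \to -\infty$ as well. For $i = k$
this contradicts $f_k(x_t) > 0$.
\end{proof}


\section{Synthesizing Ranking Functions}
\label{sec:synthesis}

Nothing in this section is needed for Theorem~\ref{thm:composition}. Its
purpose is to connect that theorem with the synthesis procedure
of~\cite{LH15}.

\subsection{Motzkin's Transposition Theorem}

The procedure rests on a classical theorem. We include its standard proof by
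Fourier--Motzkin elimination; see Kuhn~\cite{Kuhn56}.

\begin{theorem}[{Motzkin's Transposition
Theorem~\cite[Cor.~7.1k]{Schrijver99}}]
\label{thm:motzkin}
A finite system $Az \leq b \land Cz < d$ over $\K$ has no solution if and only
if
\begin{equation}
\label{eq:motzkin}
\exists \lambda, \mu \geq 0.\;\;
\lambda^T A + \mu^T C = 0 \;\land\; \lambda^T b + \mu^T d \leq 0
\;\land\; (\lambda^T b < 0 \lor \mu \neq 0).
\tag{M}
\end{equation}
\end{theorem}
\begin{proof}
A \emph{consequence} of the system is a sum of its inequalities with weights
$\lambda, \mu \geq 0$, taken to be strict iff $\mu \neq 0$. Formula
\eqref{eq:motzkin} says that some consequence is a false inequality between
constants, which rules out a solution.

For the converse we use induction on the number of variables. If there are
none, one of the inequalities is itself false. Otherwise pick a variable $y$
and scale the inequalities so that $y$ has coefficient $-1$ (lower bounds),
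$1$ (upper bounds), or $0$. Form a new system from the inequalities without
$y$ and all sums of one lower and one upper bound.

Every solution of the new system extends to the old one. Indeed, if there are
no lower bounds or no upper bounds, choose $y$ small or large enough.
Otherwise the largest lower bound $p$ and the smallest upper bound $q$ satisfy
$p \leq q$, and if $p = q$, then no bound with this value is strict. So
$y = (p + q)/2$ works. Hence the new system is unsolvable. By induction it has
a false consequence between constants, and this is also a consequence of the
old system.
\end{proof}

\subsection{Constraint Transformation}

Let $\loopt \equiv \bigvee_i P_i$, where each $P_i$ is a system of
inequalities. Let $\T \equiv \bigwedge_j \bigvee_\ell \T_{j,\ell}$ be a linear
ranking template in conjunctive normal form, for example one from
Theorem~\ref{thm:composition} or Corollary~\ref{cor:basic}. Each formula
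\[
S_{i,j} \;\equiv\; P_i \land \bigwedge_\ell \neg \T_{j,\ell}
\]
is a system of linear inequalities in $z = (x, x')$ whose coefficients depend
on the parameters. Following~\cite{LH15}, the solver is given the existential
constraint $\Phi$ that conjoins the formulas \eqref{eq:motzkin} for
all~$S_{i,j}$.

\begin{theorem}[{Soundness and Completeness~\cite[Sec.~6]{LH15}}]
An assignment $\nu$ satisfies $\Phi$ if and only if
$\loopt \subseteq \nu(\T)$. In particular, $\loopt$ terminates whenever $\Phi$
is satisfiable.
\end{theorem}
\begin{proof}
The inclusion holds iff no $S_{i,j}$ is solvable under $\nu$. By
Theorem~\ref{thm:motzkin}, this is what $\Phi$ expresses. A subset of a
well-founded relation is well-founded.
\end{proof}

\subsection{Extracting Ranking Functions}

A tool may want to report a ranking function along with the assignment. By
Example~\ref{ex:gap}, the functions proposed in~\cite{LH15} for composed
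templates do not have all the properties claimed for them, so we supply a
replacement. We write $\prec$ for the lexicographic order on $\N^m$.

Fix an assignment. For each recipe with $m$ occurrences of (C1) and (C2), we
define a function $r \colon \K^n \to \N^m$ and a set of \emph{live} states.
For (C2), let $\varepsilon := \delta$ if $\delta > 0$ and $\varepsilon := 1$
otherwise, and put
\[
r(x) := \max \big\{ 1 + \max(0, \lceil f_i(x)/\varepsilon \rceil)
  \;\big|\; g_i(x) \geq 0 \big\},
\qquad \max \emptyset := 0.
\]
Here $x$ is live iff $r(x) \neq 1$. For (C3), the following table defines when
$x$ is live and when a component is \emph{visible} at $x$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Rule & $x$ is live iff & component $i$ is visible at $x$ iff \\
\hline
$k$-phase & it is live for some component & $x$ is live for no $j < i$ \\
$k$-lexicographic & it is live for all components
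  & $x$ is live for all $j < i$ \\
$k$-parallel & it is live for some component & always
\end{tabular}
\end{center}
The vector $r(x)$ consists of $k$ blocks. Block $i$ is the value $r_i(x)$ of
the $i$-th component if that component is visible at $x$, and zero otherwise.

\begin{theorem}[Explicit Ranking Functions]
The composed template $\T^< \land \T^{>0}$ implies $r(x') \prec r(x)$.
\end{theorem}
\begin{proof}
It suffices to prove the following by induction on the recipe.
\begin{itemize}
\item[(a)] The value $r(x)$ determines whether $x$ is live, and $\T^{>0}$
implies that it is.
\item[(b)] $\T^\leq$ implies $r(x') \preceq r(x)$.
\item[(c)] If $x$ is live, then $\T^<$ implies $r(x') \prec r(x)$.
\end{itemize}
For (C2), $\T^{>0}$ forces $r(x) = 0$ or $r(x) \geq 2$, which gives (a). In
(b) and (c), some index $i$ attains the maximum defining $r(x)$. Every $j$
with $g_j(x') \geq 0$ satisfies $f_j(x') \leq f_i(x)$, which gives (b). In (c)
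we also have $r(x) \geq 2$ and
$\lceil f_j(x')/\delta \rceil \leq \lceil f_i(x)/\delta \rceil - 1 = r(x) - 2$,
so $r(x') < r(x)$.

For (C3), read $r(x)$ from left to right. By (a) for the components, the
blocks before block $i$ determine whether $i$ is visible. Also, the condition
for $x$ to be live is unchanged if we restrict it to visible components. This
gives the first half of (a), and the second half is inherited from the
components.

For (b), suppose $r(x')$ and $r(x)$ first differ in block $i$. Then components
$1, \ldots, i$ are visible at both states, and $r_j(x') = r_j(x)$ for $j < i$.
In the $k$-phase rule with $i > 1$, (a) excludes $\T_{i-1}^{>0}$. In the
$k$-lexicographic rule, (c) excludes $\T_j^<$ for all $j < i$. So $\T_i^\leq$
holds under each of the three rules, and block $i$ decreases.

For (c), there is a component $i$ that is visible at $x$, for which $x$ is
live, and for which $\T_i^<$ holds. For the three rules, take respectively the
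first $i$ for which $x$ is live, any $i$ with $\T_i^<$, and any $i$ with
$\T_i^< \land \T_i^{>0}$. If $r(x') = r(x)$, then $i$ is also visible at $x'$
and $r_i(x') = r_i(x)$, contradicting (c) for this component. Now
Lemma~\ref{lem:weak} and (b) give $r(x') \prec r(x)$.
\end{proof}


\section{Related Work}
\label{sec:related-work}

Linear ranking templates and their solution by Motzkin's theorem are due to
Leike and Heizmann~\cite{LH14}, who added recipes and the composition theorem
in~\cite{LH15}. We are not aware of another proof of that theorem, or of an
earlier report of the gap in Example~\ref{ex:gap}.

Giesl, Thiemann, Swiderski, and Schneider-Kamp~\cite{GTSS07} separate decrease
from boundedness in the setting of term rewriting. They use the fact that an
infinite weakly decreasing chain contains only finitely many strict steps or
only finitely many bounded steps. This is the closest precedent for our
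argument, and it amounts to Lemma~\ref{lem:bad} for the PR recipe. What we add
is that this property is preserved by all three composition rules, so that it
can serve as the induction hypothesis.

Bradley, Manna, and Sipma~\cite{BMS05} prove termination by showing that
certain expressions eventually become negative along any infinite computation.
Our treatment of phases and of the nested template is reasoning of this kind.
Selecting the first component that decreases infinitely often is the textbook
argument for lexicographic products.

Ben-Amram and Genaim~\cite{BAG17} observe that multiphase ranking functions
descend in a lexicographic order. They also prove that multiphase and nested
ranking functions are equally powerful for single-path loops. Their results
concern tuples of affine-linear functions rather than recursive compositions.
The survey~\cite{BAGOW25} gives an overview of the area.

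Lotan and Shoham~\cite{LS25}, and later Lotan, Elad, Padon, and
Shoham~\cite{LEPS26}, compose \emph{implicit rankings} by pointwise,
lexicographic, and other constructors. They justify each constructor by
exhibiting a ranking function. Their formula for decrease must by itself
guarantee descent in a well-founded order, which $\T^<$ does not.


\section{Conclusion}
\label{sec:conclusion}

\begin{table}[ht]
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Rule & Construction in~\cite{LH15} & Choice in Lemma~\ref{lem:bad} \\
\hline
$k$-phase & ranks with ordinal offsets
  & least $i$ with $\T_i^{>0}$ infinitely often \\
$k$-lexicographic & sum of ordinal products
  & least $i$ with $\T_i^<$ infinitely often \\
$k$-parallel & sum of ordinal ranks
  & any $i$ with $\T_i^< \land \T_i^{>0}$ infinitely often
\end{tabular}
\end{center}
\caption{How the two arguments handle each composition rule.}
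\label{tab:comparison}
\end{table}

We proved the composition theorem for linear ranking templates in full
generality by tracing a hypothetical infinite run down to a single base
recipe. Each ordinal construction of the original argument is replaced by the
choice of one index (Table~\ref{tab:comparison}). The well-foundedness of the
basic templates now follows from the theorem, apart from a short direct
argument for the nested template.

The well-foundedness argument uses neither the linearity of the functions nor
the disjointness of the components' parameters. It therefore applies unchanged
to arbitrary real-valued functions on any state space, and to components that
share parameters.


\end{document}
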